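\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{mathpazo}
\usepackage[margin=2.5cm]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}
\setlist[enumerate]{nosep,label={\rm(\roman*)}}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\JJ}{\mathcal J}
\newcommand{\CC}{\mathcal C}
\newcommand{\menge}[2]{\{{#1}~\big|~{#2}\}}
\newcommand{\scal}[2]{\left\langle{#1},{#2}\right\rangle}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\inte}{\operatorname{int}}
\newcommand{\bd}{\operatorname{bdry}}
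\newcommand{\supp}{\operatorname{supp}}
\newcommand{\argmin}{\operatorname{argmin}}
\newcommand{\benv}[2][]{\overleftarrow{\operatorname{env}}_{#2}^{#1}}
\newcommand{\fenv}[2][]{\overrightarrow{\operatorname{env}}_{#2}^{#1}}

\begin{document}

\title{Convex Bregman--Moreau envelopes on curved domains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
The Bregman--Moreau envelopes regularize a convex function in the geometry of a Legendre function, whose domain serves as the constraint set. They preserve convexity exactly when the Bregman distance is jointly convex. The Boltzmann--Shannon and von Neumann entropies provide such distances on polyhedra and spectrahedra. In this paper, we ask which other convex sets carry one. We prove that every convex body with $C^4$ boundary does, and so does the feasible set of every analytic convex program with a Slater point. For smooth constraints with a bounded feasible set, the Legendre function is explicit: it is the entropy of the slacks plus a quartic polynomial. The order of smoothness is sharp, since some planar body with boundary of class $C^{3,\alpha}$ for every $\alpha<1$ carries no such distance. Among semialgebraic convex sets, existence always holds up to dimension three and can fail in dimension four. It fails for all cones of nonnegative polynomials, and of sums of squares, of degree at least four.
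\end{abstract}

\section{Introduction}

Our setting is the Euclidean space $X:=\RR^J$, with inner product $\scal{\cdot}{\cdot}$ and norm $\|\cdot\|$, and
\begin{equation}
\boxed{\text{$U$ is a nonempty open convex subset of $X$.}}
\end{equation}
Let $f\in\Gamma_0(X)$ be a \emph{Legendre function}\footnote{We follow \cite{Roc70} for convex analysis. The class $\Gamma_0(X)$ consists of the proper lower semicontinuous convex functions on $X$, and $\iota_K$ is the indicator function of $K$.} with $\inte\dom f=U$. Thus $f$ is differentiable and strictly convex on $U$, and $\|\nabla f(x)\|\to+\infty$ as $x$ tends to any boundary point of $U$. Its \emph{Bregman distance} \cite{Bre67} is
\begin{equation}
D_f(x,y):=f(x)-f(y)-\scal{\nabla f(y)}{x-y}
\end{equation}
if $y\in U$, and $D_f(x,y):=+\infty$ otherwise. For $\theta\in\Gamma_0(X)$ and $\gamma>0$, the \emph{left} and \emph{right Bregman--Moreau envelopes} are
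\begin{equation}
\benv[\gamma]{\theta}(y):=\inf_{x\in X}\Big(\theta(x)+\frac1\gamma D_f(x,y)\Big),
\qquad
\fenv[\gamma]{\theta}(x):=\inf_{y\in X}\Big(\theta(y)+\frac1\gamma D_f(x,y)\Big).
\end{equation}
For $f=\frac12\|\cdot\|^2$, both are the envelope of Moreau \cite{Mor65}. A main reason for using another $f$ is that the proximal points then stay in $U$, so that the constraint set is built into the geometry.

These envelopes were introduced by Bauschke, Combettes, and Noll \cite{BCN06}. Their regularizing properties were developed by Kan and Song \cite{KS} and by Bauschke, Dao, and Lindstrom \cite{BDL}. The theory in \cite{BCN06} and \cite{BDL} rests on the following assumptions, which go back to \cite{BN02}:
\begin{itemize}[nosep]
\item[\bfseries A1] $f$ is of class $C^2$ on $U$;
\item[\bfseries A2] $D_f$ is convex on $X\times X$ (\emph{joint convexity});
\item[\bfseries A3] for each $x\in U$, the function $D_f(x,\cdot)$ is strictly convex on $U$;
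\item[\bfseries A4] for each $x\in U$, the function $D_f(x,\cdot)$ is coercive.
\end{itemize}
The essential one is \textbf{A2}. Without it, envelopes of convex functions need not be convex; see \cite{WB22} for examples and Proposition~\ref{p:equiv} for the general statement. We call $U$ \emph{admissible} if $U=\inte\dom f$ for some Legendre function $f$ that satisfies \textbf{A2}.

Few admissible sets were known. Bauschke and Borwein \cite{BB01} showed that, for smooth $f$ with invertible Hessian, \textbf{A2} means that $(\nabla^2f)^{-1}$ is concave in the Loewner order. The three examples in \cite{BDL} live on $X$, on an orthant, and on a cube. The von Neumann entropy satisfies \textbf{A2} \cite{Lin74}, so interiors of spectrahedra are admissible; see \cite{CT14} and \cite{PV15} for other matrix entropies. Zinsl and Matthes \cite{ZM15} met the same concavity condition in optimal transport. They gave examples on boxes, simplices, and Euclidean balls, and they observed that the condition is easily destroyed by perturbations. Joint convexity is also what allows Aguirre and Ostrovskii \cite{AO26} to use the right envelope in their complexity bound on the simplex. Every convex body has a self-concordant barrier \cite{NN94}, but we know of no comparable existence theorem for \textbf{A2}, and of no earlier example of a set that is not admissible.

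{\it Our aim is to find the smoothness and the dimension at which admissibility is guaranteed.} We prove the following.
\begin{enumerate}
\item Every bounded $U$ with $C^4$ boundary is admissible, with no assumption on the curvature. So is every $U$, bounded or not, given by finitely many strict analytic convex inequalities (Theorem~\ref{t:smooth}). If $U=\menge{x}{g_1(x)<0,\dots,g_m(x)<0}$ is bounded and the $g_i$ are smooth and convex, then one can take
\[
f=\sum_{i=1}^m\big((-g_i)\ln(-g_i)+g_i\big)+c_1\|\cdot\|^4+c_2\|\cdot\|^2
\]
with suitable constants $c_1$ and $c_2$ (Theorem~\ref{t:explicit}).
\item Some bounded $U\subseteq\RR^2$, with boundary of class $C^{3,\alpha}$ for every $\alpha<1$, is not admissible (Theorem~\ref{t:planar}).
\item Every semialgebraic $U$ of dimension at most three is admissible (Theorem~\ref{t:semialg}).
\item The four-dimensional set of positive monic quartics is not admissible. Neither is the interior of any cone of nonnegative polynomials, or of sums of squares, of degree at least four (Theorem~\ref{t:quartic} and Corollary~\ref{c:sos}).
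\end{enumerate}

Section~\ref{s:basic} reduces admissibility to a question that can be treated on one piece of the boundary at a time. Section~\ref{s:exist} contains the existence theorems and Section~\ref{s:non} the counterexamples. In Section~\ref{s:ex}, we return to the envelopes, discuss the standard cones of conic optimization, and list what remains open.

\section{Basic properties}\label{s:basic}

Directional derivatives are written as subscripts, so that $f_{vh}(x)=\scal{\nabla^2f(x)v}{h}$. The letter $C$ denotes positive constants that may change from line to line. Set
\begin{equation}
\JJ(U):=\menge{f\in C^2(U)}{\text{$Q_f\colon(x,v)\mapsto f_{vv}(x)$ is convex on $U\times X$}}.
\end{equation}
The members of $\JJ(U)$ are convex, because a convex quadratic form is nonnegative. The class is a convex cone, and it is stable under composition with affine maps. It contains $\|\cdot\|^2$, and it contains $\ell\ln\ell$ whenever $\ell$ is affine and positive on $U$. A function $f\in C^4(U)$ belongs to $\JJ(U)$ if and only if
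\begin{equation}\label{e:S}
S_f(x;v,h,w):=\frac{d^2}{ds^2}Q_f(x+sh,v+sw)\Big|_{s=0}=f_{vvhh}+4f_{vhw}+2f_{ww}
\end{equation}
is always nonnegative. Note that $S_f$ is symmetric in $v$ and $h$.

\begin{lemma}\label{l:harnack}
The following hold:
\begin{enumerate}
\item\label{l:h1} If $f\in\JJ(U)$, $x\in U$, $z\in\overline U$, and $0<\lambda\le1$, then $\lambda\nabla^2f(\lambda x+(1-\lambda)z)\preceq\nabla^2f(x)$. In particular, if $z+e\in U$, then $t\mapsto tf_{ee}(z+te)$ is nondecreasing on $\left]0,1\right]$.
\item\label{l:h2} For every compact $K\subseteq U$ there is $C$ such that $\nabla^2f(y)\preceq C\nabla^2f(x)$ for all $f\in\JJ(U)$ and $x,y\in K$.
\item\label{l:h3} Suppose that the Hessians of a sequence in $\JJ(U)$ are bounded at $x_0\in U$. After subtraction of the affine tangents at $x_0$, a subsequence converges in $C^2_{\rm loc}(U)$ to a member of $\JJ(U)$.
\end{enumerate}
\end{lemma}
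\begin{proof}
\ref{l:h1}: If $z\in U$, convexity and $Q_f(z,0)=0$ give $Q_f(\lambda x+(1-\lambda)z,\lambda v)\le\lambda Q_f(x,v)$. The case $z\in\bd U$ follows by continuity.

\ref{l:h2}: For some $\lambda\in\left]0,1\right[$, the point $(y-\lambda x)/(1-\lambda)$ lies in $U$ for all $x,y\in K$. Now use \ref{l:h1}.

\ref{l:h3}: By \ref{l:h2}, the convex functions $Q_f$ along the sequence are locally uniformly bounded, hence locally equi-Lipschitz. Apply the Arzel\`a--Ascoli theorem.
\end{proof}

For smooth $f$, the equivalence of the last two items below is a form of the criterion in \cite{BB01}. We include a proof because no second derivative is assumed here.

\begin{proposition}\label{p:equiv}
Let $f$ be a Legendre function with $\inte\dom f=U$ and let $\gamma>0$. Then the following are equivalent:
\begin{enumerate}
\item\label{p:e1} $\benv[\gamma]{\theta}$ is convex for every $\theta\in\Gamma_0(X)$.
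\item\label{p:e2} $\fenv[\gamma]{\theta}$ is convex for every $\theta\in\Gamma_0(X)$.
\item\label{p:e3} $D_f$ is jointly convex.
\item\label{p:e4} $f|_U\in\JJ(U)$.
\end{enumerate}
\end{proposition}
\begin{proof}
We may take $\gamma=1$. Partial minimization preserves convexity, so \ref{p:e3} implies \ref{p:e1} and \ref{p:e2}.

We next show that each of \ref{p:e1} and \ref{p:e2} makes $D_f$ convex on $U\times U$. Let $(x,y)=\sum_{i=0}^1\lambda_i(x_i,y_i)$ be a convex combination in $U\times U$. Under \ref{p:e1}, take $\theta=\scal{\nabla f(y)-\nabla f(x)}{\cdot}+\iota_{[x_0,x_1]}$. Then $x$ minimizes $\theta+D_f(\cdot,y)$, and
\[
\theta(x)+D_f(x,y)=\benv[1]{\theta}(y)\le\sum_i\lambda_i\benv[1]{\theta}(y_i)\le\theta(x)+\sum_i\lambda_iD_f(x_i,y_i).
\]
Under \ref{p:e2}, take $\theta=\ell+\iota_{[y_0,y_1]}$ with $\ell$ linear. If $z$ minimizes $\theta+D_f(x,\cdot)$, then $\theta(z)+D_f(\cdot,z)$ touches the convex function $\fenv[1]{\theta}$ from above at $x$. Hence the latter has gradient $\nabla f(x)-\nabla f(z)$ at $x$, and $z$ is unique. A continuous function on a segment is convex if each of its linear perturbations has a unique minimizer. So $D_f(x,\cdot)$ is convex on every segment in $U$. We can therefore choose $\ell$ so that $z=y$, and argue as before.

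Now suppose that $D_f$ is convex on $U\times U$, and let $B$ be an open ball with $\overline B\subseteq U$. The mollifications $f^\varepsilon$ of $f$ have Bregman distances that are convex on $B\times B$. Since $Q_{f^\varepsilon}(x,v)=\lim_{s\to0}2s^{-2}D_{f^\varepsilon}(x+sv,x)$, they belong to $\JJ(B)$. For a nonnegative test function $\chi\ne0$ on $B$, the integrals $\int\chi\Delta f^\varepsilon=\int f^\varepsilon\Delta\chi$ are bounded. Lemma~\ref{l:harnack}\ref{l:h2} and \ref{l:h3} give $f|_B\in\JJ(B)$. Convexity is a local property, so \ref{p:e4} holds.

Finally, under \ref{p:e4}, $D_f(x,y)=\int_0^1(1-s)Q_f(y+s(x-y),x-y)\,ds$ is convex on $U\times U$. On $\dom f\times U$ we have $D_f(x,y)=\lim_{s\uparrow1}D_f(y+s(x-y),y)$ by \cite[Theorem~7.5]{Roc70}. This yields \ref{p:e3}.
\end{proof}

\begin{definition}
A function $f\in\JJ(U)$ is \emph{steep} at $z\in\bd U$ if $\|\nabla f(x)\|\to+\infty$ as $x\to z$ in $U$. A set $Z\subseteq\bd U$ is \emph{steep for $U$} if some $f\in\JJ(U)$ is steep at every point of $Z$.
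\end{definition}

For any $x_0\in U$, steepness at $z$ is equivalent to
\begin{equation}\label{e:steep}
\scal{\nabla f(z+t(x_0-z))}{x_0-z}\to-\infty\quad\text{as $t\downarrow0$}
\end{equation}
(compare \cite[Lemma~26.2]{Roc70}). Indeed, by monotonicity of $\nabla f$, a cluster point of the gradients at $z$ gives a lower bound for the left side. Conversely, monotonicity tested on a small ball around $x_0$ gives $\scal{\nabla f(x)}{x_0-x}+\delta\|\nabla f(x)\|\le C$ for $x$ near $z$, with some $\delta>0$.

Two consequences of \eqref{e:steep} will be used freely. Steepness survives the addition of a member of $\JJ(U)$. Moreover, if an affine map $A$ sends an open convex set $V$ into $U$, if $z\in\bd V$, and if $f$ is steep at $Az\in\bd U$, then $f\circ A$ is steep at $z$.

\begin{proposition}\label{p:glue}
The following hold:
\begin{enumerate}
\item A countable union of steep sets is steep.
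\item $U$ is admissible if and only if $\bd U$ is steep. In that case, the Legendre function can be chosen to be strongly convex and to satisfy \textup{\textbf{A1}--\textbf{A4}}.
\item Nonempty affine preimages and nonempty finite intersections of admissible sets are admissible.
\end{enumerate}
\end{proposition}
\begin{proof}
(i): We argue as for polar sets in potential theory. Let $f_j$ be steep on $Z_j$ and fix $x_0\in U$. We may assume that $f_j(x_0)=0$, $\nabla f_j(x_0)=0$, and $\|\nabla^2f_j(x_0)\|\le2^{-j}$. By Lemma~\ref{l:harnack}\ref{l:h2}, $\sum_jf_j$ converges in $C^2_{\rm loc}(U)$. The sum is steep on every $Z_j$.

(ii): Necessity follows from Proposition~\ref{p:equiv}. If $f$ is steep on $\bd U$, then the lower semicontinuous hull of $f+\frac12\|\cdot\|^2$, extended by $+\infty$ outside $U$, is a strongly convex Legendre function. It satisfies \textbf{A1} and \textbf{A2} by Proposition~\ref{p:equiv}. On $U\times U$, its Bregman distance is $\frac12\|x-y\|^2$ plus a nonnegative convex function, which gives \textbf{A3} and \textbf{A4}.

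(iii): Combine (ii) with the consequences of \eqref{e:steep}.
\end{proof}

\section{Existence results}\label{s:exist}

Set $\varphi(t):=t\ln t-t$, with $\varphi(0):=0$. If $u$ is concave, then the fourth derivatives of $\varphi\circ u$ can be of size $u^{-3}$. The next estimate, on which this section rests, shows that the negative part of $S_{\varphi\circ u}$ is nevertheless almost bounded.

\begin{lemma}\label{l:key}
Let $\rho$ be concave and of class $C^4$ on a neighbourhood of a compact convex set $K$. Then there are a constant $C$ and a nondecreasing function $\omega\colon\left]0,1\right]\to\left[0,+\infty\right[$, with $\omega(0+)=0$, such that the following holds. If $u-\rho$ is affine, then
\begin{equation}\label{e:key}
S_{\varphi\circ u}(x;v,h,w)\ge-\Big(C+\omega\big(u(x)\big)\ln\frac1{u(x)}\Big)\big(\|v\|^2\|h\|^2+\|w\|^2\big)
\end{equation}
at every $x\in K$ with $0<u(x)\le1$. If $\rho$ is of class $C^{4,\alpha}$ for some $\alpha>0$, then \eqref{e:key} holds with $\omega=0$.
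\end{lemma}
\begin{proof}
Both sides are multiplied by $\lambda^2\mu^2$ when $(v,h,w)$ is replaced by $(\lambda v,\mu h,\lambda\mu w)$. By this and continuity, we may assume that $\|v\|=\|h\|=1$. Put $g:=-u$, $L:=\ln(1/u(x))$, and $M:=1+\|w\|^2$. All constants below depend only on the derivatives of $\rho$ of orders two to four.

For $F:=\varphi\circ u$, the chain rule gives
\begin{align*}
F_{ww}&=\frac{u_w^2}{u}-Lu_{ww},\\
F_{vhw}&=-\frac{u_vu_hu_w}{u^2}+\frac{u_{vh}u_w+u_{vw}u_h+u_{hw}u_v}{u}-Lu_{vhw},\\
F_{vvhh}&=\frac{2u_v^2u_h^2}{u^3}-\frac{u_{vv}u_h^2+u_{hh}u_v^2+4u_{vh}u_vu_h}{u^2}\\
&\qquad+\frac{u_{vv}u_{hh}+2u_{vh}^2+2u_{vvh}u_h+2u_{vhh}u_v}{u}-Lu_{vvhh}.
\end{align*}
With $p:=u_h/u$ and $q:=u_v/u$, these combine to
\begin{equation}\label{e:identity}
\begin{split}
S_F={}&\frac2u\Big(u_w+u_{vh}-\frac{u_vu_h}{u}\Big)^2+\Big[\frac{g_{vv}g_{hh}}{u}+LS_g\Big]\\
&+\big[g_{vv}p^2-2p(g_{vvh}+2g_{vw})\big]+\big[g_{hh}q^2-2q(g_{vhh}+2g_{hw})\big].
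\end{split}
\end{equation}
It remains to bound the three square brackets from below.

Fix $s_0\in\left]0,1\right]$ so that $\rho$ is concave and $C^4$ on the open $2s_0$-neighbourhood of $K$. Since $g$ is convex, the function
\[
N(s):=Q_g(x+sh,v+sw),\qquad |s|\le s_0,
\]
is nonnegative. It satisfies
\[
N(0)=g_{vv},\qquad N'(0)=g_{vvh}+2g_{vw},\qquad N''(0)=S_g.
\]
Moreover, $|N'|+|N''|\le CM$ and $|N''(s)-N''(0)|\le\omega_0(|s|)M$, where $\omega_0(s)$ is $Cs$ plus the modulus of continuity of the fourth derivative of $\rho$ on the $s_0$-neighbourhood of $K$.

For the last two brackets, we use the argument of Glaeser's inequality \cite{Gla63}. We have $0\le N(0)+sN'(0)+CMs^2$. If $C$ is large, then $s=-N'(0)/(2CM)$ is allowed, and we obtain $N'(0)^2\le4CMN(0)$. Hence the second bracket, $N(0)p^2-2pN'(0)$, is at least $-4CM$. By symmetry, so is the third.

For the first bracket, suppose first that $g_{vv}$ and $g_{hh}$ both exceed $u^{1/4}$. Since $g_{ww}\ge0$, the bracket is then at least
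\[
u^{-1/2}-CL(1+\|w\|)\ge\big(u^{-1/2}-CL-C^2L^2\big)-\|w\|^2,
\]
and the term in parentheses is bounded below for $0<u\le1$. Otherwise, by symmetry, $g_{vv}\le u^{1/4}$. Taylor's formula gives
\[
0\le N(s)+N(-s)\le2g_{vv}+s^2\big(S_g+\omega_0(s)M\big).
\]
With $s=s_0u^{1/16}$, we get $S_g\ge-\omega(u)M$, where $\omega(u):=2s_0^{-2}u^{1/8}+\omega_0(s_0u^{1/16})$. This proves \eqref{e:key}. If $\rho\in C^{4,\alpha}$, then $\omega(u)\ln(1/u)$ is bounded and can be absorbed in $C$.
\end{proof}

\begin{theorem}[entropy of the slacks]\label{t:explicit}
Let $g_1,\dots,g_m\colon X\to\RR$ be convex and locally of class $C^{4,\alpha}$, where $\alpha>0$. Suppose that $U=\menge{x}{g_1(x)<0,\dots,g_m(x)<0}$ is nonempty and bounded. Then there are $c_1,c_2>0$ such that the function equal to
\begin{equation}
\sum_{i=1}^m\varphi\big(-g_i(x)\big)+c_1\|x\|^4+c_2\|x\|^2
\end{equation}
on $\overline U$, and to $+\infty$ elsewhere, is a strongly convex Legendre function satisfying \textup{\textbf{A1}--\textbf{A4}}.
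\end{theorem}
\begin{proof}
Write $a:=\|v\|\|h\|$ and $F:=\sum_i\varphi\circ(-g_i)$. Then $S_F\ge-C(a^2+\|w\|^2)$ on $U$. For the $i$th summand, this follows from Lemma~\ref{l:key} where $-g_i\le1$, and from the boundedness of its derivatives elsewhere. Let $\|x\|\le R$ on $U$ and set $r:=\|\cdot\|^4+c\|\cdot\|^2$. For large $c$,
\[
S_r\ge8a^2-96Ra\|w\|+4c\|w\|^2\ge a^2+\|w\|^2\quad\text{on $U$}.
\]
Hence $F+Cr\in\JJ(U)$.

Let $z\in\bd U$ and $x_0\in U$. If $g_i(z)=0$, then $\scal{-\nabla g_i(z)}{x_0-z}\ge-g_i(x_0)>0$, so the $i$th summand contributes $-\infty$ to the limit in \eqref{e:steep}. There is at least one such $i$, and the other terms have bounded gradients near $z$. Thus $F+Cr$ is steep on $\bd U$. Now add $\frac12\|\cdot\|^2$, as in Proposition~\ref{p:glue}.
\end{proof}

We next remove the H\"older condition and pass to cones, which will also give access to unbounded sets. For $Z\subseteq X$, set $\widehat Z:=\menge{\tau(x,1)}{x\in Z,\ \tau>0}\subseteq X\times\RR$.

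\begin{proposition}\label{p:cone}
Suppose that $U$ is bounded. Let $\rho$ be concave and $C^4$ near $\overline U$ and positive on $U$, and set $Z:=\menge{x\in\overline U}{\rho(x)=0}$. Then $\widehat Z$ is steep for $\widehat U$.
\end{proposition}
\begin{proof}
We may assume that $\rho\le\frac12$ on $U$. For $0<\varepsilon\le\frac12$, let $u^\varepsilon(x,\tau):=\tau\rho(x/\tau)+\varepsilon\tau$ and
\[
F^\varepsilon(x,\tau):=\tau\varphi\big(\rho(x/\tau)+\varepsilon\big)=\varphi(u^\varepsilon)-u^\varepsilon\ln\tau.
\]
On $\overline U\times\{1\}$ we have $\varepsilon\le u^\varepsilon\le1$, and the derivatives of $u^\varepsilon\ln\tau$ up to order four are bounded uniformly in $\varepsilon$. Apply Lemma~\ref{l:key} to the concave function $\tau\rho(x/\tau)$. On this set, it gives
\[
S_{F^\varepsilon}\ge-c(\varepsilon)\big(\|v\|^2\|h\|^2+\|w\|^2\big),\qquad
c(\varepsilon):=C+\sup_{\varepsilon\le t\le1}\omega(t)\ln\frac1t=o\Big(\ln\frac1\varepsilon\Big).
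\]
Choose $\varepsilon_j\downarrow0$ with $\sum_jc(\varepsilon_j)/\ln(1/\varepsilon_j)<+\infty$, and set
\[
\Phi(t):=\sum_j\frac{\varphi(t+\varepsilon_j)}{\ln(1/\varepsilon_j)},\qquad F(x,\tau):=\tau\Phi\big(\rho(x/\tau)\big).
\]
The series and its derivatives converge locally uniformly for $t>0$. Each term has derivative $-1$ at $0$, so $\Phi'(0+)=-\infty$. Moreover, $S_F\ge-C(\|v\|^2\|h\|^2+\|w\|^2)$ on $U\times\{1\}$.

Let $\ell_\xi(x,\tau):=\tau+\scal\xi x$, and choose $\delta>0$ so that $\ell_\xi\ge\frac12$ on $\overline U\times\{1\}$ whenever $\|\xi\|\le\delta$. For $E:=\int_{\|\xi\|\le\delta}\varphi\circ\ell_\xi\,d\xi$ and $p=(x,1)\in\overline U\times\{1\}$, identity \eqref{e:identity} gives
\[
S_E(p;v,h,w)=\int_{\|\xi\|\le\delta}\frac{2\big(\ell_\xi(p)\ell_\xi(w)-\ell_\xi(v)\ell_\xi(h)\big)^2}{\ell_\xi(p)^3}\,d\xi.
\]
Let $v,h\in X\times\{0\}$. If the integral vanishes, then $\ell_\xi(p)\ell_\xi(w)=\ell_\xi(v)\ell_\xi(h)$ as polynomials in $\xi$. The terms of degrees zero and one show that $w=0$, and then $v=0$ or $h=0$. By compactness and scaling, $S_E$ is therefore at least a positive multiple of $\|v\|^2\|h\|^2+\|w\|^2$. So, for a large constant $C'$, the function $G:=F+C'E$ satisfies $S_G(p;v,h,w)\ge0$ whenever $p\in U\times\{1\}$ and $v,h\in X\times\{0\}$.

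The Hessian of $G$ is homogeneous of degree $-1$. At $p$, Euler's relations read $G_{pvw}=-G_{vw}$ and $G_{pvhw}=-2G_{vhw}$. Substitution in \eqref{e:S} yields
\[
S_G(p;v+\lambda p,h,w+\lambda h)=S_G(p;v,h,w)\qquad(\lambda\in\RR),
\]
and the same holds with the roles of $v$ and $h$ exchanged. This removes the restriction on $v$ and $h$. Since $S_G(\tau p;v,\tau h,w)=\tau^{-1}S_G(p;v,h,w)$, we conclude that $G\in\JJ(\widehat U)$. Finally, $\scal{\nabla\rho(z)}{x_0-z}\ge\rho(x_0)>0$ for $z\in Z$ and $x_0\in U$. As $\Phi'(0+)=-\infty$, condition \eqref{e:steep} holds on the segment from $\tau(z,1)$ to $\tau(x_0,1)$.
\end{proof}

It is enough for the boundary to be smooth near one exposed face. In the proofs, a \emph{penalty} for an open ball is a convex function that is smooth on the ball, vanishes near its centre, tends to $+\infty$ at its boundary, and equals $+\infty$ outside it.

\begin{proposition}\label{p:face}
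Suppose that $U$ is bounded. Let $F$ be the intersection of $\overline U$ with a supporting hyperplane, and suppose that $\bd U$ is of class $C^4$ near $F$. Then $F$ has a neighbourhood $Z$ in $\bd U$ such that $\widehat Z$ is steep for $\widehat U$.
\end{proposition}
\begin{proof}
Choose affine coordinates $(x,y)\in\RR^{J-1}\times\RR$ with $y\ge0$ on $\overline U$ and $F=\overline U\cap\{y=0\}$. The function $b(x):=\inf\menge{y}{(x,y)\in\overline U}$ belongs to $\Gamma_0(\RR^{J-1})$, has compact domain, and is $C^4$ on an open set $W\supseteq\argmin b$. If $s\in\partial b(x)$, then $b(x)\le C\|s\|$. Hence there is an open ball $B$ centred at $0$ such that $\partial b(x)\cap B\ne\varnothing$ implies $x\in W$.

Let $\beta$ be a penalty for $B$ and set $\tilde b:=(b^*+\beta)^*$. This function is convex and finite everywhere. It satisfies $\tilde b\le b$, with equality near $\argmin b$, where $\beta\circ\nabla b=0$. By the sum rule, $s\in\partial\tilde b(\tilde x)$ if and only if
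\[
s=\nabla b(x)\in B\quad\text{and}\quad\tilde x=T(x):=x+\nabla\beta(\nabla b(x))\quad\text{for some $x\in W$}.
\]
The map $T$ is $C^3$. Its derivative $\operatorname{Id}+\nabla^2\beta\,\nabla^2b$ is invertible, because a product of two positive semidefinite matrices has nonnegative eigenvalues. So $\partial\tilde b$ has a $C^3$ selection $\nabla b\circ T^{-1}$ near every point, and $\tilde b$ is $C^4$. Apply Proposition~\ref{p:cone} to $\rho(x,y):=y-\tilde b(x)$.
\end{proof}

\begin{theorem}\label{t:smooth}
The following hold:
\begin{enumerate}
\item If $U$ is bounded and $\bd U$ is of class $C^4$, then $U$ and $\widehat U$ are admissible.
\item If $\bd U$ is of class $C^4$ and contains no half-line, then $U$ is admissible.
\item If $U=\menge{x}{g_1(x)<0,\dots,g_m(x)<0}$, where $g_1,\dots,g_m\colon X\to\RR$ are convex and real analytic, then $U$ is admissible.
\end{enumerate}
\end{theorem}
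\begin{proof}
(i): The function $\tau\ln\tau$ is steep at the apex of $\widehat U$. Proposition~\ref{p:face} covers the rest of the boundary by finitely many steep sets. Now use Proposition~\ref{p:glue}, noting that $U$ is an affine preimage of $\widehat U$.

(ii): We may assume that $U\ne X$. Then $U$ contains no line, so the closure of $\widehat U$ is pointed. Hence a linear isomorphism identifies $\widehat U$ with $\widehat V$ for some bounded open convex set $V$. Let $z\in\bd U$. The tangent hyperplane at $z$ corresponds to a supporting hyperplane of $V$, which cuts out a face $F$ of $\overline V$. No point of $F$ corresponds to a vector $(d,0)$ in the closure of $\widehat U$, for otherwise the half-line from $z$ in direction $d$ would lie in $\bd U$. Near $F$, the boundary of $V$ is therefore a projective image of $\bd U$, and it is $C^4$. By Proposition~\ref{p:face}, a neighbourhood of $z$ in $\bd U$ is steep for $U$. Countably many such neighbourhoods cover $\bd U$.

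(iii): By Proposition~\ref{p:glue}, we may assume that $m=1$ and, after restricting to a complement of the lineality space, that $U$ contains no line. The boundary is $\{g_1=0\}$, and $\nabla g_1\ne0$ there. By analyticity, a half-line in the boundary would extend to a line. Thus (ii) applies.
\end{proof}

In low dimensions, singular boundaries can be treated as well.

\begin{lemma}\label{l:arc}
Let $\CC$ be a nonempty open convex cone in $\RR^n$, where $n\le4$. Let $(\ell_s)_{s\in I}$ be linear functionals that are positive on $\CC$ and depend analytically on $s$ in an open interval $I$. Then $\bigcup_{s\in I}(\overline\CC\cap\ker\ell_s)$ is steep for $\CC$.
\end{lemma}
\begin{proof}
After passing to the quotient by $\bigcap_s\ker\ell_s$, we may assume that the $\ell_s$ span the dual space. Then $\overline\CC$ is pointed, so we may assume that $\CC=\widehat V$ with $V$ bounded. Write $\ell_s(x):=\ell_s(x,1)$ and $F_s:=\menge{x\in\overline V}{\ell_s(x)=0}$. The Wronskian of linearly independent analytic functions does not vanish identically. Hence $\ell_s,\partial_s\ell_s,\dots,\partial_s^{n-1}\ell_s$ form a basis for all but countably many $s$. Each exceptional $s$ is handled by the function $\ell_s\ln\ell_s$, and so is the apex.

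Let $s_0$ be nonexceptional and let $x\in F_{s_0}$. The nonnegative function $s\mapsto\ell_s(x)$ vanishes at $s_0$. If its second derivative vanished there, then so would its first and third. This is impossible because $n\le4$ and $(x,1)\ne0$. By compactness, there are $\delta>0$ and a convex open neighbourhood $W$ of $\overline V$ with the following property: $\partial_s^2\ell_s(x)>0$ on $I_0:=\left]s_0-\delta,s_0+\delta\right[$ whenever $x\in W$ and $\inf_{s\in I_0}\ell_s(x)<2\delta$. We may assume that $\overline{I_0}\subseteq I$.

Let $\beta$ be a penalty for $I_0$. The function $\rho_0(x):=\min_{s\in I_0}(\ell_s(x)+\beta(s))$ is concave, is positive on $V$, and vanishes on $F_s$ for all $s$ near $s_0$. By the implicit function theorem, it is smooth on $W\cap\{\rho_0<2\delta\}$. Compose it with a smooth concave nondecreasing function that is the identity near $0$ and is constant on $\left[\delta,+\infty\right[$. Proposition~\ref{p:cone} applies to the result. Countably many choices of $s_0$ complete the proof.
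\end{proof}

\begin{fact}[see \cite{BCR} and \cite{vdD}]\label{f:sa}
A semialgebraic set-valued map with nonempty values has a semialgebraic selection. The domain of a semialgebraic map is a finite union of analytic submanifolds, on each of which the map is analytic and has constant rank.
\end{fact}

\begin{theorem}\label{t:semialg}
Every nonempty open convex semialgebraic cone in $\RR^n$, where $n\le4$, is admissible. Consequently, if $J\le3$ and $U$ is semialgebraic, then $U$ is admissible.
\end{theorem}
\begin{proof}
After factoring out the lineality space, we may assume that the cone is $\widehat V$, where $V$ is bounded and semialgebraic, has dimension at most three, and contains $0$. The apex is steep. By Fact~\ref{f:sa}, there is a semialgebraic map $\xi$ on $\bd V$ such that $1-\scal{\xi(z)}{\cdot}$ is positive on $V$ and vanishes at $z$. It suffices to show that $\widehat\Sigma$ is steep for each analytic submanifold $\Sigma\subseteq\bd V$ on which $\xi$ is analytic and has constant rank.

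If the rank is at most one, then $\xi(\Sigma)$ is a countable union of points and analytic arcs, and Lemma~\ref{l:arc} applies. If the rank is two, then $\Sigma$ is open in $\bd V$ by invariance of domain, and $\xi$ is locally injective on $\Sigma$. The tangent plane at $z\in\Sigma$ then meets $\overline V$ only at $z$, since $\xi$ would be constant near $z$ on any segment of contact. So Proposition~\ref{p:face} applies with $F=\{z\}$. Proposition~\ref{p:glue} now gives the first assertion, and the second follows by considering $\widehat U$.
\end{proof}

\section{Nonexistence results}\label{s:non}

By Lemma~\ref{l:harnack}\ref{l:h1}, the weight $a(t)=tf_{ee}(z+te)$ can only decrease as $t\downarrow0$. By \eqref{e:steep}, $f$ is steep at $z$ exactly when $\int_0a(t)\,dt/t=+\infty$. In both examples below, the geometry forces the weight to decrease too fast at some boundary points.

\begin{theorem}\label{t:quartic}
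Let $U\subseteq\RR^4$ be the set of monic quartic polynomials that are positive on $\RR$. No $f\in\JJ(U)$ is steep at all the points $z_s:=(\cdot-s)^4$, $s\in[0,1]$. Consequently, the semialgebraic set $U$ is not admissible.
\end{theorem}
\begin{proof}
Suppose that $f$ is steep at all these points. We average $f$ over translations and then over dilations. Let $e$ be the constant polynomial $1$ and set
\[
a(s,t):=tf_{ee}(z_s+te),\qquad\bar a(t):=\int_0^1a(s,t)\,ds.
\]
Since $a$ is nondecreasing in $t$, it is bounded when $s$ and $t$ are bounded. Tonelli's theorem gives $\int_0^1\bar a(t)\,dt/t=+\infty$.

\emph{Step 1: translations.} Let $V:=\menge{(b,t)\in\RR^2}{t>3|b|^{4/3}}$. For $(b,t)\in V$, write $c:=b^{1/3}$ and $d:=t-3c^4>0$. With $y:=\xi-s-c$, we have
\[
p_{s,b,t}(\xi):=(\xi-s)^4-4b(\xi-s)+t=y^4+4cy^3+6c^2y^2+d.
\]
This polynomial lies in $U$ and is affine in $(b,t)$. So $F(b,t):=\int_0^1f(p_{s,b,t})\,ds$ belongs to $\JJ(V)$, and $F_{tt}(0,t)=\bar a(t)/t$.

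By Young's inequality, there is an absolute constant $C_0$ such that, for $0<\lambda\le\frac12$ and $t':=\lambda(d+C_0\lambda c^4)$,
\[
z_{s+c}+t'e-\lambda p_{s,b,t}=(1-\lambda)y^4-\lambda(4cy^3+6c^2y^2)+C_0\lambda^2c^4\ge0.
\]
The left side thus lies in $(1-\lambda)\overline U$. By Lemma~\ref{l:harnack}\ref{l:h1}, $f_{ee}(p_{s,b,t})\ge\lambda a(s+c,t')/t'$. Integration in $s$ gives
\begin{equation}\label{e:lower}
F_{tt}(b,t)\ge\frac{\bar a(t')-C|c|}{d+C_0\lambda c^4},
\end{equation}
where $C$ is uniform on bounded subsets of $V$.

\emph{Step 2: dilations.} For small $\varepsilon>0$, define $G^\varepsilon\in\JJ(V)$ by
\[
G^\varepsilon(b,t):=\frac1{M_\varepsilon}\int_\varepsilon^1\sigma^{-4}F(\sigma^3b,\sigma^4t)\,\frac{d\sigma}\sigma,
\]
where $M_\varepsilon$ is chosen so that $G^\varepsilon_{bb}+G^\varepsilon_{tt}=1$ at $(0,1)$. Then $M_\varepsilon\ge\int_\varepsilon^1\bar a(\sigma^4)\,d\sigma/\sigma\to+\infty$. By Lemma~\ref{l:harnack}\ref{l:h3}, along a sequence $\varepsilon\downarrow0$, the Hessians of $G^\varepsilon$ converge to the Hessian of some $G\in\JJ(V)$. Set $a_0:=G_{tt}(0,1)$.

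For fixed $t>0$, the integral $\int_\varepsilon^1\bar a(\sigma^4t)\,d\sigma/\sigma$ differs from its value for $t=1$ by a bounded amount. After division by $M_\varepsilon$, it therefore tends to $a_0$. Use \eqref{e:lower} at $(\sigma^3b,\sigma^4t)$, where $c$, $d$, and $t'$ become $\sigma c$, $\sigma^4d$, and $\sigma^4t'$. Letting first $\varepsilon\downarrow0$ and then $\lambda\downarrow0$, we find
\begin{equation}\label{e:limit}
G_{tt}(b,t)\ge\frac{a_0}{t-3|b|^{4/3}}\quad\text{on $V$, with equality if $b=0$.}
\end{equation}

\emph{Step 3: the contradiction.} Let $\zeta\ne0$ be a nonnegative test function on $\left]1,2\right[$. The function
\[
k(b):=\int\zeta(t)G_{tt}(b,t)\,dt=\int\zeta''(t)G(b,t)\,dt
\]
is $C^2$ near $0$. By \eqref{e:limit}, $k(b)+k(-b)-2k(0)\ge6a_0|b|^{4/3}\int\zeta(t)t^{-2}\,dt$, and so $a_0=0$. Lemma~\ref{l:harnack}\ref{l:h2} gives $G_{tt}\equiv0$, and convexity gives $G_{bt}\equiv0$. Hence $G$ is a function of $b$ plus a multiple of $t$, and $G_{bb}(0,t)=1$ for all $t>0$. On the other hand, since $F_{bb}\ge0$,
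\[
\tfrac14G^\varepsilon_{bb}\big(0,\tfrac1{16}\big)=\frac1{M_\varepsilon}\int_{\varepsilon/2}^{1/2}\sigma F_{bb}(0,\sigma^4)\,d\sigma\ge G^\varepsilon_{bb}(0,1)-\frac1{M_\varepsilon}\int_{1/2}^1\sigma F_{bb}(0,\sigma^4)\,d\sigma.
\]
In the limit, $\frac14\ge1$, which is absurd.
\end{proof}

\begin{corollary}\label{c:sos}
Let $n,k\ge1$. In the space of real polynomials of degree at most $2k$ in $n$ variables, let $U$ be the interior of the cone of nonnegative polynomials or of the cone of sums of squares. Then $U$ is admissible if and only if $k=1$.
\end{corollary}
\begin{proof}
If $k=1$, then $U$ is the cone of positive definite matrices, on which the von Neumann entropy is a Legendre function with jointly convex Bregman distance \cite{Lin74}.

Let $k\ge2$. For a monic quartic $p$, set $A(p):=p(\xi_1)(1+\xi_1^2)^{k-2}+\sum m^2$, where $m$ runs through the monomials of degree at most $k$ that involve one of $\xi_2,\dots,\xi_n$. If $p$ is positive, then $p(\xi_1)(1+\xi_1^2)^{k-2}-\varepsilon\sum_{j=0}^k\xi_1^{2j}$ is nonnegative for small $\varepsilon>0$. Being univariate, it is a sum of squares. Thus $A(p)$ has a positive definite Gram matrix, and $A(p)\in U$. But $A(z_s)$ vanishes at $(s,0,\dots,0)$, so it lies in $\bd U$. If $f\in\JJ(U)$ were steep on $\bd U$, then $f\circ A$ would contradict Theorem~\ref{t:quartic}.
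\end{proof}

We now show that the order four in Theorem~\ref{t:smooth} cannot be lowered.

\begin{theorem}\label{t:planar}
There is a bounded open convex set $U\subseteq\RR^2$ that is not admissible, although its boundary is of class $C^{3,\alpha}$ for every $\alpha\in\left]0,1\right[$.
\end{theorem}
\begin{proof}
\emph{Step 1: the set.} For $k\ge5$, put
\[
\delta_k:=2^{-k},\qquad r_k:=2^{-k^3},\qquad\Lambda_k:=8^{k^2},\qquad t_k:=\Lambda_kr_k^4,\qquad T_k:=4^kt_k.
\]
Let $q$ be the $1$-periodic function with $q(\xi)=\frac12\xi(1-\xi)$ on $[0,1]$. Its distributional second derivative is $-1$ plus a unit mass at each integer. Let $q_k$ be the convolution of $q$ with a standard mollifier supported in $[-\delta_k,\delta_k]$, and set
\[
g:=\sum_{k\ge5}g_k,\qquad g_k(x):=t_k\Big(\frac{x^2}{2r_k^2}+q_k(x/r_k)\Big).
\]
Each $g_k$ is convex, and $g_k''=0$ at distance at least $\delta_kr_k$ from $r_k\ZZ$. So the graph of $g_k$ is a polygonal line with rounded corners. The $C^{3,\alpha}$ norm of $t_kq_k(\cdot/r_k)$ is at most $Ct_k(\delta_kr_k)^{-3-\alpha}\le C16^k\Lambda_kr_k^{1-\alpha}$. This is summable, so $g$ is locally of class $C^{3,\alpha}$ for every $\alpha<1$.

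Let $B\ge0$ be a smooth supercoercive convex function on $\RR^2$ that vanishes on a disc containing $\menge{(x,y)}{|x|\le3,\ |y-g(x)|\le2}$. The set
\[
U:=\menge{(x,y)}{g(x)-y+B(x,y)<0}
\]
is bounded, open, and convex, and its boundary has the stated regularity.

Let $f\in\JJ(U)$. For $|x|\le2$ and $0<t\le1$, the weight $a(x,t):=tf_{yy}(x,g(x)+t)$ is nondecreasing in $t$, and hence bounded. Integrating twice, we see that $H(x):=\lim_{t\downarrow0}f(x,g(x)+t)$ exists, is continuous, and satisfies
\begin{equation}\label{e:log}
|f_y(x,g(x)+t)|\le C\ln(2/t),\qquad|f(x,g(x)+t)-H(x)|\le Ct\ln(2/t).
\end{equation}
We shall find $x\in[0,1]$ with $\int_0^1a(x,t)\,dt/t<+\infty$. All constants below are independent of $k$, and $k$ is taken large where necessary.

\emph{Step 2: an inequality away from the earlier corners.} Choose smooth functions $\chi_5$ and $\vartheta_k$ with values in $[0,1]$ as follows. The function $\chi_5$ equals $1$ on $[0,1]$ and is supported in $[-1,\frac32]$. The function $\vartheta_k$ is $1$-periodic, vanishes within distance $2\delta_k$ of $\ZZ$, equals $1$ at distance at least $3\delta_k$, and satisfies $|\vartheta_k^{(m)}|\le C\delta_k^{-m}$ for $m\le4$. Set
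\[
\chi_{k+1}(x):=\chi_k(x)\vartheta_k(x/r_k),\qquad R_{k+1}:=\delta_kr_k.
\]
Then $|\chi_k^{(m)}|\le CR_k^{-m}$ for $m\le4$, and $r_k/R_k\le2^{-k^2}$.

Let $Y_k(x):=g(x)-\sum_{j\ge k}t_jq_j(x/r_j)$. Within distance $R_k$ of $\supp\chi_k$, we have $g_j''=0$ for $j<k$. There, $Y_k''$ equals the constant
\[
\kappa_k:=\sum_{j\ge k}t_jr_j^{-2}=\big(1+O(2^{-k})\big)t_kr_k^{-2}.
\]
Moreover,
\begin{equation}\label{e:gY}
g(x)-Y_k(x)=t_k\big(q(x/r_k)+O(2^{-k})\big)\in[0,t_k/4].
\end{equation}

Write $\psi(x,s):=f(x,Y_k(x)+s)$. For $x\in\supp\chi_k$ and small $h$, the function $h\mapsto\psi(x+h,s-\frac12\kappa_kh^2)$ is the restriction of $f$ to a line. If $f$ is smooth, then its fourth derivative along this line is nonnegative by \eqref{e:S}, that is, $\psi_{xxxx}-6\kappa_k\psi_{xxs}+3\kappa_k^2\psi_{ss}\ge0$. Therefore
\begin{equation}\label{e:test}
\mathcal L_k(\nu):=\iint\big(\nu_{xxxx}\psi-6\kappa_k\nu_{xx}\psi_s+3\kappa_k^2\nu\psi_{ss}\big)\,ds\,dx\ge0
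\end{equation}
for every smooth $\nu\ge0$ supported in $\supp\chi_k\times[t_k,2t_k]$. By mollification, \eqref{e:test} holds for every $f\in\JJ(U)$.

\emph{Step 3: the boundary values.} From now on, $\xi:=x/r_k$ and $\sigma:=s/t_k$. Fix smooth nonnegative functions $\eta$ and $\zeta\ne0$, supported in $[1,2]$, with $\int\eta=1$ and $|\zeta''|\le\eta$. Suppose that $\mu$ is smooth, is supported in $\supp\chi_k$, and satisfies $|\mu^{(m)}|\le CR^{-m}$ for $m\le4$. By \eqref{e:log} and $\ln(1/t_k)=O(k^3)$,
\begin{equation}\label{e:plain}
\mathcal L_k\Big(\frac{\mu(x)\eta(\sigma)}{t_k}\Big)=\int\mu''''H\,dx+3\kappa_k^2\iint\mu\eta\psi_{ss}\,d\sigma\,dx
+O\Big(k^3\Lambda_k\Big(\frac{r_k^2}{R^2}+\frac{r_k^4}{R^4}\Big)\Big).
\end{equation}
The middle term is $O(\kappa_k^2/t_k)=O(\Lambda_k)$. Set $I_k:=\int\chi_k''''H\,dx$. Taking $\mu=\chi_k-\chi_{k+1}\ge0$ and $R=R_{k+1}$, we get $I_{k+1}-I_k\le Ck^316^k\Lambda_k$ from \eqref{e:test}. Since $\Lambda_{k+1}=8\cdot64^k\Lambda_k$, summation gives
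\begin{equation}\label{e:budget}
I_k\le C2^{-k}\Lambda_k.
\end{equation}

\emph{Step 4: a test function that detects the corners.} Let $\Theta(\xi):=\cos(2\pi n\xi)$, where $n$ is a positive integer, and
\[
W(\xi,\sigma):=\frac{\Theta''''(\xi)\zeta(\sigma)+6\Theta''(\xi)\zeta'(\sigma)+3\big(\eta(\sigma)+\Theta(\xi)\zeta''(\sigma)\big)}{\sigma-q(\xi)}.
\]
On $\RR/\ZZ$, the second derivative of $\xi\mapsto1/(\sigma-q(\xi))$ is a mass $\sigma^{-2}$ at $0$ plus a bounded function. Integrate the first term of $W$ by parts twice and use the Riemann--Lebesgue lemma. This gives
\[
\int_0^1\!\!\int_1^2W\,d\sigma\,d\xi=-4\pi^2n^2\int\zeta(\sigma)\sigma^{-2}\,d\sigma+o(n^2).
\]
Fix $n$ so that this number is negative, and call it $-c_0$.

Apply \eqref{e:test} to $\nu:=\chi_k(x)\big(\eta(\sigma)+\Theta(\xi)\zeta''(\sigma)\big)/t_k\ge0$, and divide by $\Lambda_k$. For the part containing $\eta$, use \eqref{e:plain} with $R=R_k$, together with \eqref{e:budget}. In the part containing $\zeta''$, integrate by parts in $s$ until only $\psi_{ss}$ remains. Since $t_k\psi_{ss}$ is bounded, the terms in which a derivative falls on $\chi_k$ are $O(r_k/R_k)$. We obtain
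\[
0\le\iint\chi_k\big(\Theta''''\zeta+6\Theta''\zeta'+3(\eta+\Theta\zeta'')\big)\,t_k\psi_{ss}\,d\sigma\,dx+C2^{-k}.
\]
By \eqref{e:gY}, $t_k\psi_{ss}=a(x,t)/(\sigma-q(\xi))+O(2^{-k})$, where $t:=s+Y_k(x)-g(x)$ lies in $[T_{k+1},T_k]$. Set
\[
a_k(x):=a(x,T_k),\qquad\bar a_k:=\int\chi_ka_k\,dx.
\]
Then $a_{k+1}(x)\le a(x,t)\le a_k(x)$. Also $\int\chi_k(a_k-a_{k+1})\,dx\le\bar a_k-\bar a_{k+1}$, because $\chi_{k+1}\le\chi_k$. Since $W$ is bounded, it follows that
\begin{equation}\label{e:almost}
0\le\iint\chi_k(x)a_k(x)W(x/r_k,\sigma)\,d\sigma\,dx+C(\bar a_k-\bar a_{k+1})+C2^{-k}.
\end{equation}

\emph{Step 5: the weights decay geometrically.} Let $x_0\in\supp\chi_k$ and let $\ell$ be the affine tangent of $Y_k$ at $x_0$. For $|x-x_0|\le2^kr_k$, we have
\[
0\le g(x)-\ell(x)\le\tfrac12\kappa_k(x-x_0)^2+\tfrac14t_k<\tfrac34T_k.
\]
So $U$ contains the parallelogram given by $|x-x_0|\le2^kr_k$ and $|y-\ell(x)-T_k|\le T_k/4$. The points $(x,g(x)+T_k)$ with $|x-x_0|\le r_k$ lie in the concentric parallelogram that is smaller by the factor $2^{-k}$. Lemma~\ref{l:harnack}\ref{l:h1} applies to any two of them with $\lambda=1-2^{1-k}$. Hence $\chi_ka_k$ has oscillation $O(2^{-k})$ on every interval of length $r_k$.

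The integral in \eqref{e:almost} therefore equals $-c_0\bar a_k+O(2^{-k})$. Thus, for some $c_1\in\left]0,1\right[$,
\[
\bar a_{k+1}\le(1-c_1)\bar a_k+C2^{-k},
\]
and $\bar a_k$ decays geometrically. The set $E$ of points of $[0,1]$ at which every $\chi_k$ equals $1$ has measure at least $1-6\sum_{k\ge5}\delta_k=\frac58$. Finally,
\[
\int_E\int_0^{T_5}a(x,t)\,\frac{dt}t\,dx\le\sum_{k\ge5}\bar a_k\ln\frac{T_k}{T_{k+1}}\le C\sum_{k\ge5}k^2\bar a_k<+\infty.
\]
For almost every $x\in E$, the function $f$ is not steep at $(x,g(x))$. By Proposition~\ref{p:glue}, $U$ is not admissible.
\end{proof}

\section{Examples and open questions}\label{s:ex}

We first record what admissibility means for regularization.

\begin{corollary}\label{c:env}
The following hold:
\begin{enumerate}
\item Suppose that $U$ is admissible, and take $f$ from Proposition~\ref{p:glue} or Theorem~\ref{t:explicit}. Let $\theta\in\Gamma_0(X)$ satisfy $U\cap\dom\theta\ne\varnothing$. Then both envelopes of $\theta$ are convex, are differentiable on $U$, and increase to $\theta$ on $U$ as $\gamma\downarrow0$. Their minimizers in $U$ form the set $U\cap\argmin\theta$.
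\item Suppose that $U$ is not admissible, and let $f$ be any Legendre function with $\inte\dom f=U$. Then, for each $\gamma>0$, some $\theta\in\Gamma_0(X)$ has a nonconvex left envelope, and some $\theta\in\Gamma_0(X)$ has a nonconvex right envelope.
\end{enumerate}
\end{corollary}
\begin{proof}
(i): These conclusions are proved in \cite[Propositions~2.7 and~2.19, Theorems~2.20 and~3.3]{BDL} under \textbf{A1}--\textbf{A4}, provided that $\theta+\gamma^{-1}D_f(\cdot,x)$ and $\theta+\gamma^{-1}D_f(x,\cdot)$ are coercive for all $x\in U$. This holds because $f$ is strongly convex and $\theta$ has an affine minorant.

(ii): See Proposition~\ref{p:equiv}.
\end{proof}

\begin{example}
Corollary~\ref{c:env}(i) applies to the following sets.
\begin{enumerate}
\item \emph{The quartic disc.} On $\{\xi_1^4+\xi_2^4<1\}$, one can take $f(x)=\varphi(1-\xi_1^4-\xi_2^4)+c_1\|x\|^4+c_2\|x\|^2$, where $x=(\xi_1,\xi_2)$. This disc is not spectrahedral \cite{HV07}, so it is not a section of the domain of a matrix entropy.
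\item \emph{Geometric programs.} In logarithmic variables, the constraints are log-sum-exp inequalities. Theorem~\ref{t:smooth}(iii) covers the strictly feasible set.
\item \emph{Open $\ell_p$ balls and cones.} For $p\in\{1,+\infty\}$, these are polyhedral. For $1<p<+\infty$, group the points of the sphere according to their support, and project onto the coordinates in the support. The projected points are exposed points of a lower-dimensional $\ell_p$ ball, or of the ball itself, near which the boundary is smooth. Propositions~\ref{p:face} and~\ref{p:glue} apply.
\item \emph{The exponential cone} $\{y>0,\ z>ye^{x/y}\}$. Its boundary is covered by the plane $y=0$ and the kernels of $\ell_s=z-e^s(x+(1-s)y)$, $s\in\RR$. Lemma~\ref{l:arc} applies.
\item \emph{The power cones} $\{x>0,\ y>0,\ |z|<x^\alpha y^{1-\alpha}\}$, where $0<\alpha<1$. Use the planes $x=0$ and $y=0$, and the two families $\alpha s^{1-\alpha}x+(1-\alpha)s^{-\alpha}y\pm z$, $s>0$.
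\end{enumerate}
\end{example}

\begin{remark}
The interior of a cone of sums of squares is a linear image of a cone of positive definite matrices. By Corollary~\ref{c:sos}, admissibility is therefore not preserved by linear images, and a semidefinite lift does not guarantee it.
\end{remark}

Three questions remain open. Theorems~\ref{t:smooth} and~\ref{t:planar} leave the endpoint class $C^{3,1}$ undecided. We do not know whether the condition on half-lines in Theorem~\ref{t:smooth}(ii) can be dropped. Finally, we have no geometric characterization of the admissible semialgebraic sets in dimension four and above.

\end{document}
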